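\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tp}{^{\mathsf T}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}

\title{The sharp exponent for super-identical pseudospectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
If two $N\times N$ matrices $A$ and $B$ are such that $A-zI$ and $B-zI$ have the same singular values for all $z\in\C$, then $\|p(A)\|\le\sqrt N\,\|p(B)\|$ for every polynomial $p$. We show that the exponent $1/2$ in this inequality of Fortier Bourque and Ransford cannot be lowered. The same is true if one only compares the maximal transient growth of the powers, or of the exponentials, of the two matrices.
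\end{abstract}

\maketitle

\section{Introduction}
In 2009, Fortier Bourque and Ransford \cite{FR} studied how much the singular values of the resolvent reveal about a matrix. They say that $A,B\in\C^{N\times N}$ have \emph{super-identical pseudospectra} if
\[
s_j(A-zI)=s_j(B-zI),\qquad z\in\C,\quad j=1,\dots,N,
\]
where $s_1\ge\dots\ge s_N$ are the singular values. Let $C_N$ be the least constant for which
\begin{equation}\label{eq:CN}
\|p(A)\|\le C_N\|p(B)\|
\end{equation}
holds for all such pairs and all polynomials $p$, with $\|\cdot\|$ the spectral norm. They proved that $C_N\le\sqrt N$ and left open whether this bound is optimal. One has $C_N=1$ for $N\le3$, see \cite[Section 4]{Ra10}. More than a decade later, Ransford and Walsh \cite{RW} obtained $C_N\le\sqrt{N-2}$ for $N\ge4$ and deduced from an example in \cite{FR} that $C_4=\sqrt2$. This does not decide how fast $C_N$ grows. We recall an unrefereed weighted-shift construction, attributed to G.~Maierhofer in an online collection of open problems in numerical linear algebra, which gives a lower bound of order $N^{1/4}$. We could not check that source and do not use it, but we claim no priority for the mere unboundedness of $C_N$.

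The problem goes back to the question of Greenbaum and Trefethen \cite{GT} whether pseudospectra determine the behaviour of a matrix, see also \cite[Section 47]{TE}. Ordinary pseudospectra record only $s_N(A-zI)$, and they do not control the norms of individual powers \cite{Ra07}. Equality of all singular values is far more rigid. It forces $A$ and $B$ to be similar \cite{AGV}, and for almost every $A$ it leaves only finitely many unitary equivalence classes for $B$ \cite{FR}.
\smallskip

In this note we determine the growth exponent of $C_N$ by proving that
\begin{equation}\label{eq:main}
C_N\ge \sqrt N\,e^{-2\sqrt{\log N}},\qquad\text{so that}\qquad \lim_{N\to\infty}\frac{\log C_N}{\log N}=\frac12.
\end{equation}
The lower bound already holds for the ratio of $\sup_j\|A^j\|$ to $\sup_j\|B^j\|$, with $A$ and $B$ real and nilpotent (Theorem \ref{thm:powers}). The exponent $1/2$ is also sharp for matrix exponentials (Theorem \ref{thm:exp}). The examples are built recursively. At each step we enlarge both matrices by the same rule and transpose one of them.
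\smallskip

Throughout, vectors are columns, $T\tp$ is the transpose of $T$, and $\otimes$ is the Kronecker product. An isometry is a possibly rectangular matrix $V$ with $V^*V=I$.

\section{Main results}
We start with a way of attaching blocks to a matrix that keeps track of its singular values. The essential hypothesis is that the connecting maps are isometries in one direction and multiples of coisometries in the other.

\begin{lemma}\label{lem:schur}
Let $Z\in\C^{n\times n}$. For $\nu=1,2$ let $D_\nu\in\C^{d_\nu\times d_\nu}$, $a_\nu,b_\nu\in\C^{d_\nu}$ and $\gamma_\nu>0$, and let $R_\nu\in\C^{n\times n_\nu}$ and $J_\nu\in\C^{n_\nu\times n}$ satisfy
\[
R_\nu R_\nu^*=\gamma_\nu I_n,\qquad J_\nu^*J_\nu=I_n.
\]
Then the singular values of
\[
Y=\begin{pmatrix}
Z&a_1^*\otimes R_1&a_2^*\otimes R_2\\
b_1\otimes J_1&D_1\otimes I_{n_1}&0\\
b_2\otimes J_2&0&D_2\otimes I_{n_2}
\end{pmatrix}
\]
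are determined by the data $(D_\nu,a_\nu,b_\nu,\gamma_\nu,n_\nu)_{\nu=1,2}$ together with the singular values of the matrices $Z+\beta_1R_1J_1+\beta_2R_2J_2$, $\beta_1,\beta_2\in\C$.
\end{lemma}

\begin{proof}
For a square matrix $T$ and $t>0$ put $\cH_t(T):=\left(\begin{smallmatrix}tI&T\\T^*&tI\end{smallmatrix}\right)$, so that $\det\cH_t(T)=\prod_j(t^2-s_j(T)^2)$. Let $t>\max_\nu\|D_\nu\|$ and write $\cH_t(D_\nu)^{-1}=(H^\nu_{ij})_{i,j=1,2}$ in block form. A simultaneous permutation of rows and columns turns $\cH_t(Y)$ into
\[
\begin{pmatrix}
\cH_t(Z)&K_1&K_2\\
K_1^*&\cH_t(D_1)\otimes I&0\\
K_2^*&0&\cH_t(D_2)\otimes I
\end{pmatrix},
\qquad
K_\nu:=\begin{pmatrix}0&a_\nu^*\otimes R_\nu\\ b_\nu^*\otimes J_\nu^*&0\end{pmatrix}.
\]
By the assumptions on $R_\nu$ and $J_\nu$,
\[
K_\nu\bigl(\cH_t(D_\nu)^{-1}\otimes I\bigr)K_\nu^*=
\begin{pmatrix}
\gamma_\nu(a_\nu^*H^\nu_{22}a_\nu)I_n&(a_\nu^*H^\nu_{21}b_\nu)R_\nu J_\nu\\
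(b_\nu^*H^\nu_{12}a_\nu)(R_\nu J_\nu)^*&(b_\nu^*H^\nu_{11}b_\nu)I_n
\end{pmatrix}.
\]
Hence the Schur complement of the last two diagonal blocks is $\left(\begin{smallmatrix}\alpha I&Z_\beta\\Z_\beta^*&\alpha'I\end{smallmatrix}\right)$, where $Z_\beta:=Z+\beta_1R_1J_1+\beta_2R_2J_2$ and the scalars $\alpha,\alpha',\beta_1,\beta_2$ depend only on $t$ and the listed data. It follows that
\[
\prod_j\bigl(t^2-s_j(Y)^2\bigr)=\prod_{\nu=1}^2\bigl(\det\cH_t(D_\nu)\bigr)^{n_\nu}\prod_{j=1}^n\bigl(\alpha\alpha'-s_j(Z_\beta)^2\bigr).
\]
The polynomial on the left is determined by its values for large $t$.
\end{proof}

\begin{remark}\label{rem:port}
If $A$ and $B$ have super-identical pseudospectra, then so do
\[
T_0\otimes I+bc\tp\otimes A\qquad\text{and}\qquad T_0\otimes I+bc\tp\otimes B
\]
for all $T_0\in\C^{d\times d}$ and $b,c\in\C^d$. To see this, choose unitaries $U_1,U_2$ with $U_1bc\tp U_2=\tau e_1e_1\tp$ for some $\tau\ge0$. Subtract $zI$ from the first matrix, and multiply by $U_1\otimes I$ on the left and by $U_2\otimes I$ on the right. The result has the form in Lemma \ref{lem1} without the third block row and column. Here $R_1=J_1=I$ and $Z=\sigma I+\tau A$, where the scalar $\sigma$ and the remaining data do not depend on $A$.
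\end{remark}

The recursion runs on pairs $X=(X_1,X_2)$ of real $n\times n$ matrices. We call two pairs $X$ and $X'$ \emph{equivalent} if
\[
x_0I+x_1X_1+x_2X_2\qquad\text{and}\qquad x_0I+x_1X_1'+x_2X_2'
\]
have the same singular values for all $x_0,x_1,x_2\in\C$. We call $X$ \emph{nilpotent} if $xX_1+yX_2$ is nilpotent for all $x,y\in\C$. In that case
\[
G_X(x,y):=(I-xX_1-yX_2)^{-1}
\]
is a matrix polynomial. For any matrix polynomial $P$, let $|P|$ be the sum of the norms of its coefficients.

Let $P$ and $Q$ be possibly rectangular matrix polynomials in $x,y$. We say that $(P,Q)$ is \emph{attainable in dimension $n$} if for every $\varepsilon>0$ there are equivalent nilpotent pairs $X,X'$ of size $n$, a number $M>0$ and real isometries $V,W,V',W'$ such that
\begin{equation}\label{eq:attain}
\bigl|M^{-1}G_X-VPW\tp\bigr|<\varepsilon,\qquad \bigl|M^{-1}G_{X'}-V'Q(W')\tp\bigr|<\varepsilon.
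\end{equation}
Note that the same $M$ occurs in both inequalities.

Fix an integer $m\ge2$. For $s\ge1$ put $u_s(x):=(1,x,\dots,x^{s-1})\tp$ and
\[
(\cT_sP)(x,y):=x\,u_m(y)u_s(x)\tp\otimes P(y,y^m).
\]
The map $\cT_s$ is linear and satisfies
\begin{equation}\label{eq:T}
|\cT_sP|\le ms|P|,\qquad \cT_s(VPW\tp)=(I_m\otimes V)(\cT_sP)(I_s\otimes W)\tp.
\end{equation}

\begin{lemma}\label{lem:step}
Suppose that $(P,Q)$ is attainable in dimension $n$. Then
\begin{enumerate}[label=\textup{(\roman*)}]
\item $(P,Q\tp)$ is attainable in dimension $n$;
\item $(\cT_sP,\cT_sQ)$ is attainable in dimension $(2m-1+s)n$ for every $s\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), transpose both members of $X'$. This preserves nilpotency and equivalence, and replaces $G_{X'}$ by its transpose.

For (ii), let $X,X'$ and $M$ be as in \eqref{eq:attain}. Choose $\gamma>\max\{\|X_2\|^2,\|X_2'\|^2\}$ and define real matrices of sizes $n\times2n$ and $2n\times n$ by
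\[
R:=\begin{pmatrix}X_2&(\gamma I-X_2X_2\tp)^{1/2}\end{pmatrix},\qquad J:=\begin{pmatrix}I\\0\end{pmatrix}.
\]
Then $RR^*=\gamma I$, $J^*J=I$ and $RJ=X_2$. Write the elements of
\[
\C^n\oplus(\C^{2n})^{m-1}\oplus(\C^n)^s=\C^{(2m-1+s)n}
\]
as $(\xi;\zeta;\eta)$, with $\zeta=(\zeta_1,\dots,\zeta_{m-1})$ and $\eta=(\eta_1,\dots,\eta_s)$. For $\Lambda>0$ define a pair $Y$ by
\begin{align*}
Y_1(\xi;\zeta;\eta)&:=(\Lambda\eta_1;\ 0;\ \eta_2,\dots,\eta_s,0),\\
Y_2(\xi;\zeta;\eta)&:=(X_1\xi+R\zeta_{m-1};\ J\xi,\zeta_1,\dots,\zeta_{m-2};\ 0).
\end{align*}
Construct $Y'$ from $X'$ in the same way, with the same $\gamma$ and $\Lambda$.

We first check that $Y$ and $Y'$ are equivalent. Let $S_d$ be the nilpotent shift $e_i\mapsto e_{i+1}$ on $\C^d$. The matrix $x_0I+x_1Y_1+x_2Y_2$ has the form in Lemma \ref{lem1}, with $Z=x_0I+x_2X_1$ and
\begin{alignat*}{5}
D_1&=x_0I+x_2S_{m-1},\quad&a_1^*&=x_2e_{m-1}\tp,\quad&b_1&=x_2e_1,\quad&R_1&=R,\quad&J_1&=J,\\
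D_2&=x_0I+x_1S_s\tp,&a_2^*&=x_1e_1\tp,&b_2&=0,&R_2&=\Lambda I,\quad&J_2&=I.
\end{alignat*}
The data listed in that lemma are the same for $Y$ and $Y'$. Moreover,
\[
Z+\beta_1R_1J_1+\beta_2R_2J_2=(x_0+\beta_2\Lambda)I+x_2X_1+\beta_1X_2,
\]
whose singular values do not change when $X$ is replaced by $X'$. This proves the equivalence.

Next we compute $G_Y$. The equation $(I-xY_1-yY_2)(\xi;\zeta;\eta)=(0;0;\theta)$ holds if and only if
\[
\eta_p=\sum_{i=p}^sx^{i-p}\theta_i,\qquad \zeta_q=y^qJ\xi,\qquad (I-yX_1-y^mX_2)\xi=\Lambda x\eta_1
\]
for all $p$ and $q$. Since $X$ is nilpotent, there is exactly one solution, and it has
\begin{equation}\label{eq:xi}
\xi=\Lambda x\,G_X(y,y^m)\sum_{i=1}^sx^{i-1}\theta_i.
\end{equation}
The case $\theta=0$ shows that $I-xY_1-yY_2$ is invertible for all $x,y\in\C$. Thus $Y$ is nilpotent. With respect to the splitting into $(\xi;\zeta)$ and $\eta$, the matrix $I-xY_1-yY_2$ is block upper triangular, and its diagonal blocks do not involve $\Lambda$. The same is true of its inverse, whose off-diagonal block is given by \eqref{eq:xi} and $\zeta_q=y^qJ\xi$. Therefore
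\[
G_Y=\Lambda\,V_0(\cT_sG_X)W_0\tp+G_0,
\]
where the polynomial $G_0$ is independent of $\Lambda$, and $V_0,W_0$ are the real isometries
\[
V_0(\xi_0,\dots,\xi_{m-1}):=(\xi_0;J\xi_1,\dots,J\xi_{m-1};0),\qquad W_0\theta:=(0;0;\theta).
\]
With $\widetilde V:=V_0(I_m\otimes V)$ and $\widetilde W:=W_0(I_s\otimes W)$, we obtain from \eqref{eq:attain} and \eqref{eq:T} that
\[
\bigl|(\Lambda M)^{-1}G_Y-\widetilde V(\cT_sP)\widetilde W\tp\bigr|\le ms\,\varepsilon+\frac{|G_0|}{\Lambda M}.
\]
The same argument applies to $Y'$ and $Q$. Both errors become arbitrarily small if we first take $\varepsilon$ small and then $\Lambda$ large.
\end{proof}

We now alternate the two operations of Lemma \ref{lem:step}. To cover powers and exponentials at once, we state the outcome for entire functions $\varphi(z)=\sum_j\varphi_jz^j$ with square matrix coefficients. For nilpotent $T$ we write
\[
\varphi(T):=\sum_j\varphi_j\otimes T^j,\qquad \|\varphi\|_\infty:=\max_{|z|=1}\|\varphi(z)\|.
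\]

\begin{proposition}\label{prop}
Let $m\ge2$ and $L\ge1$ be integers, and put
\[
n:=2m(3m-1)^L,\qquad \rho:=m^L.
\]
There is an integer $k$ with $1\le k<n$ such that the following holds. For every $\varepsilon>0$ there are real nilpotent $n\times n$ matrices $A,B$ with super-identical pseudospectra and a number $M>0$ such that, for all $\varphi$ as above,
\begin{align}
\|\varphi(B)\|&\le(1+\varepsilon)M\|\varphi\|_\infty,\label{eq:upper}\\
\|\varphi(A)\|&\ge M\bigl(\sqrt\rho\,\|\varphi_k\|-\varepsilon\|\varphi\|_\infty\bigr).\label{eq:lower}
\end{align}
\end{proposition}

\begin{proof}
Define $P_0=Q_0=1$ and
\[
P_{\ell+1}:=\cT_mP_\ell,\qquad Q_{\ell+1}:=(\cT_mQ_\ell)\tp.
\]
The choice $X=X'=(0,0)$ shows that $(P_0,Q_0)$ is attainable in dimension $1$. By Lemma \ref{lem:step}, $(P_L,Q_L)$ is attainable in dimension $(3m-1)^L$, and so $(\cT_1P_L,\cT_1Q_L)$ is attainable in dimension $n$. Take $X,X',M$ and the isometries in \eqref{eq:attain} for this last pair, and set
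\[
B:=X_1+X_2,\qquad A:=X_1'+X_2'.
\]
These matrices are real and nilpotent, and have super-identical pseudospectra. Let $F(z):=(\cT_1P_L)(z,z)$ and $F'(z):=(\cT_1Q_L)(z,z)$, with coefficients $F_j$ and $F_j'$. The substitution $x=y=z$ does not increase $|\cdot|$, so
\begin{equation}\label{eq:close}
\sum_{j\ge0}\bigl\|M^{-1}B^j-VF_jW\tp\bigr\|<\varepsilon,\qquad
\sum_{j\ge0}\bigl\|M^{-1}A^j-V'F_j'(W')\tp\bigr\|<\varepsilon.
\end{equation}
As $\|\varphi_j\|\le\|\varphi\|_\infty$ for all $j$, it remains to prove that
\begin{equation}\label{eq:goal}
\Bigl\|\sum_j\varphi_j\otimes F_j\Bigr\|\le\|\varphi\|_\infty,\qquad
\Bigl\|\sum_j\varphi_j\otimes F_j'\Bigr\|\ge\sqrt\rho\,\|\varphi_k\|.
\end{equation}

Write $u:=u_m$, $t_i:=z^{m^i}$ and $E_i:=u(t_i)u(t_{i-1})\tp$. Put
\[
h:=1+\sum_{i=0}^{L-1}m^i,\qquad k:=h+\rho-1,
\]
and note that $1\le k<2\rho\le n$. The substitution $(x,y)\mapsto(y,y^m)$ sends $(t_{i-1},t_i)$ to $(t_i,t_{i+1})$. Unwinding the recursion therefore gives
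\begin{align*}
F(z)&=z^h\,u(t_0)\otimes E_1\otimes E_2\otimes E_3\otimes E_4\otimes\cdots,\\
F'(z)&=z^h\,u(t_0)\otimes E_1\tp\otimes E_2\otimes E_3\tp\otimes E_4\otimes\cdots,
\end{align*}
where both products end at the index $L$.

The first formula can be written as
\[
F(z)=z^h\bigl(u(t_0)\otimes\dots\otimes u(t_L)\bigr)\bigl(u(t_0)\otimes\dots\otimes u(t_{L-1})\bigr)\tp.
\]
By uniqueness of expansions in base $m$, this is the matrix $(z^{h+i+j})_{0\le i<m\rho,\,0\le j<\rho}$, up to the order of its rows and columns. Thus $\sum_j\varphi_j\otimes F_j$ has the norm of the block Hankel matrix $(\varphi_{h+i+j})_{i,j}$. Reversing the order of the block columns makes this a submatrix of the matrix of multiplication by $\varphi$ on vector-valued $L^2$ of the circle. This gives the first inequality in \eqref{eq:goal}.

The second formula reads $F'(z)=z^hv(z)w(z)\tp$, where
\begin{align*}
v(z)&=u(t_0)\otimes u(t_0)\otimes u(t_2)\otimes u(t_2)\otimes\cdots&&(L+1\text{ factors}),\\
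w(z)&=u(t_1)\otimes u(t_1)\otimes u(t_3)\otimes u(t_3)\otimes\cdots&&(L\text{ factors}).
\end{align*}
For $i<L$ the factor $u(t_i)$ occurs twice, both times in $v$ or both times in $w$, while $u(t_L)$ occurs once. So every entry of $F'(z)$ is a monomial with coefficient $1$ and exponent
\[
h+\sum_{i=0}^{L-1}(p_i+q_i)m^i+q_Lm^L,\qquad p_i,q_i\in\{0,\dots,m-1\}.
\]
Here $p_i$ and $q_i$ belong to the row index if $i$ is even, and to the column index if $i$ is odd. This exponent equals $k=h+m^L-1$ if and only if
\begin{equation}\label{eq:digits}
p_i+q_i=m-1\quad(0\le i<L),\qquad q_L=0.
\end{equation}
Indeed, equality forces $p_0+q_0\equiv m-1\pmod m$, and hence $p_0+q_0=m-1$ because $0\le p_0+q_0\le2m-2$. We may then subtract this term, divide by $m$ and repeat.

Each condition in \eqref{eq:digits} concerns only the row index or only the column index. The positions of the entries $z^k$ therefore form a rectangle $\mathcal I\times\mathcal J$ with $m^L=\rho$ elements. If $f$ and $g$ are the indicator vectors of $\mathcal I$ and $\mathcal J$, scaled to unit length, then $f\tp F'(z)g=\sqrt\rho\,z^k$. Consequently,
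\[
(I\otimes f\tp)\Bigl(\sum_j\varphi_j\otimes F_j'\Bigr)(I\otimes g)=\sqrt\rho\,\varphi_k,
\]
which gives the second inequality in \eqref{eq:goal}.
\end{proof}

A suitable choice of $m$ and $L$ now yields the main theorem.

\begin{theorem}\label{thm:powers}
For every $N\ge1$ there are real nilpotent $N\times N$ matrices $A,B$ with super-identical pseudospectra such that
\[
\sup_{j\ge0}\|A^j\|\ge\sqrt N\,e^{-2\sqrt{\log N}}\,\sup_{j\ge0}\|B^j\|.
\]
In particular, \eqref{eq:main} holds.
\end{theorem}

\begin{proof}
Put $\lambda:=\sqrt{\log N}$. If $\lambda\le4$, then $\sqrt Ne^{-2\lambda}\le1$ and we take $A=B=0$. Otherwise let
\[
L:=\lceil\lambda\rceil-1,\qquad \mu:=N^{1/(L+1)},\qquad m:=\lfloor\mu/3\rfloor.
\]
Then $12<e^{\lambda-1}\le\mu\le e^\lambda$, so $m\ge\mu/4>2$. As $L<\lambda$, the numbers in Proposition \ref{prop} satisfy
\begin{equation}\label{eq:size}
n\le(3m)^{L+1}\le N,\qquad \rho\ge 4^{-L}N/\mu\ge Ne^{-3\lambda}.
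\end{equation}
Apply \eqref{eq:upper} to all monomials and \eqref{eq:lower} to $z^k$. For small $\varepsilon$ we get
\[
\frac{\|A^k\|}{\sup_j\|B^j\|}\ge\frac{\sqrt\rho-\varepsilon}{1+\varepsilon}\ge\sqrt N\,e^{-2\lambda}.
\]
Adding a zero block of size $N-n$ to both matrices changes neither supremum and keeps the pseudospectra super-identical. Finally, \eqref{eq:CN} implies $\sup_j\|A^j\|\le C_N\sup_j\|B^j\|$, which gives the inequality in \eqref{eq:main}. The limit follows from $C_N\le\sqrt N$ \cite[Theorem 1.3]{FR}.
\end{proof}

To pass to continuous time, we replace the unit delay $e^{-s}$ by a rational function of fixed degree.

\begin{theorem}\label{thm:exp}
For every $\delta>0$ there is $c_\delta>0$ with the following property. For every $N\ge1$ there are real $N\times N$ matrices $\widetilde A,\widetilde B$ with super-identical pseudospectra and with spectrum in the open left half-plane such that
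\[
\sup_{t\ge0}\|e^{t\widetilde A}\|\ge c_\delta N^{1/2-\delta}\,\sup_{t\ge0}\|e^{t\widetilde B}\|.
\]
\end{theorem}

\begin{proof}
Fix $d\ge2$ with $1/(2d)<\delta$. Let $r=p/q$ be the Pad\'e approximant of $e^{-s}$ with $\deg p=d-1$ and $q$ monic of degree $d$. It has real coefficients and satisfies $r(s)=e^{-s}+O(s^{2d})$ as $s\to0$. By a theorem of Ehle \cite{Eh}, see also \cite[Section IV.4]{HW}, the zeros of $q$ lie in the open left half-plane and $|r(s)|\le1$ for $\operatorname{Re}s\ge0$. Using the companion matrix of $q$, choose a real $d\times d$ matrix $T_0$ and $b,c\in\mathbb R^d$ with $\det(sI-T_0)=q(s)$ and $c\tp(sI-T_0)^{-1}b=r(s)$. For $T(z):=T_0+zbc\tp$ we then have
\begin{equation}\label{eq:feedback}
\det(sI-T(z))=q(s)\bigl(1-zr(s)\bigr),\qquad c\tp(sI-T(z))^{-1}b=\frac{r(s)}{1-zr(s)}.
\end{equation}

Put $\varphi^t(z):=e^{tT(z)}$. We claim that
\[
K:=\sup_{t\ge0}\|\varphi^t\|_\infty<\infty.
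\]
Let $|z|\le1$. The maximum principle gives $|r|<1$ on the open right half-plane, so $T(z)$ has no eigenvalue there. At an eigenvalue $s_0$ on the imaginary axis we have $|r(s_0)|=1$. Hopf's lemma then gives $r'(s_0)\ne0$, so $s_0$ is simple by \eqref{eq:feedback}. Hence, near any point of the closed unit disk, continuous Riesz projections split $T(z)$ into one-dimensional parts and a part whose spectrum stays in a compact subset of the open left half-plane. For $|z|\le1$ the former have eigenvalues with nonpositive real part. The exponentials of the latter are uniformly bounded by Cauchy's formula. The claim follows by compactness.

Now let $n,\rho,k,A,B,M$ be as in Proposition \ref{prop}. Define $g(t):=c\tp\varphi^t_k\,b$ for $t\ge0$ and $g(t):=0$ for $t<0$. Comparing the coefficients of $z^k$ in \eqref{eq:feedback}, we see that $g$ has Laplace transform $r^{k+1}$. In particular, $g$ decays exponentially and has Fourier transform $r(i\omega)^{k+1}$. There is a constant $C$, depending only on $d$, such that $|e^{i\omega}r(i\omega)-1|\le C\omega^{2d}$ for all real $\omega$. Since $|r(i\omega)|\le1$, it follows that
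\[
\bigl|\bigl(e^{i\omega}r(i\omega)\bigr)^{k+1}-1\bigr|\le\tfrac12\qquad\text{for }|\omega|\le\omega_0:=(2Cn)^{-1/(2d)}.
\]
The Fej\'er kernel with Fourier transform $(1-|\omega|/\omega_0)_+$ is nonnegative and has integral $1$. Evaluating its convolution with $g$ at the point $k+1$ gives
\[
\sup_t|g(t)|\ge\frac1{2\pi}\int_{-\omega_0}^{\omega_0}\Bigl(1-\frac{|\omega|}{\omega_0}\Bigr)\operatorname{Re}\Bigl[\bigl(e^{i\omega}r(i\omega)\bigr)^{k+1}\Bigr]\,d\omega\ge\frac{\omega_0}{4\pi}.
\]
Thus $\sup_t\|\varphi_k^t\|\ge\kappa\,n^{-1/(2d)}$, where $\kappa>0$ depends only on $d$.

Set $\widetilde A:=T_0\otimes I+bc\tp\otimes A$ and $\widetilde B:=T_0\otimes I+bc\tp\otimes B$. These matrices have super-identical pseudospectra by Remark \ref{rem:port}. Their spectrum is that of $T_0$, because $A$ and $B$ are nilpotent. The map $\varphi\mapsto\varphi(A)$ is multiplicative, so $e^{t\widetilde A}=\varphi^t(A)$, and likewise for $B$. By \eqref{eq:upper} and \eqref{eq:lower},
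\[
\frac{\sup_t\|e^{t\widetilde A}\|}{\sup_t\|e^{t\widetilde B}\|}\ge\frac{\kappa\sqrt\rho\,n^{-1/(2d)}-\varepsilon K}{(1+\varepsilon)K}\ge\frac{\kappa}{2K}\sqrt\rho\,n^{-1/(2d)}
\]
if $\varepsilon$ is small. For large $N$, choose $m$ and $L$ so that \eqref{eq:size} holds with $\lfloor N/d\rfloor$ in place of $N$. The right-hand side is then at least $N^{1/2-\delta}$. Adding the block $-I_{N-dn}$ to both matrices changes neither supremum. The finitely many remaining $N$ are covered by $\widetilde A=\widetilde B=-I$ and a small $c_\delta$.
\end{proof}

\section{Remarks and complements}
We conclude with comments on the construction and on what it leaves open.

\begin{enumerate}[label=(\roman*)]\setlength\itemsep{0.5em}
\item \textbf{Comparison with the upper bounds.}\\
The estimate $C_N\le\sqrt N$ rests on the identity
\begin{equation}\label{eq:HS}
\sum_js_j(p(A))^2=\sum_js_j(p(B))^2,
\end{equation}
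which holds for all matrices with super-identical pseudospectra \cite[pp.~516--517]{FR}, see also \cite[Lemma 4.1]{RW}. Ransford and Walsh add two further identities and show that the extreme case allowed by all three has one nonzero singular value on one side and $N-2$ equal ones on the other. Our examples approach this pattern with $\rho$ in place of $N-2$. Indeed, $F_k'$ is the indicator matrix of a rectangle with $\rho$ elements, whereas $F_k$ is a partial permutation matrix of rank $\rho$. By \eqref{eq:close}, the singular values of $M^{-1}A^k$ and $M^{-1}B^k$ tend, as $\varepsilon\to0$, to
\begin{equation}\label{eq:profile}
(\sqrt\rho,0,\dots,0)\qquad\text{and}\qquad(\underbrace{1,\dots,1}_{\rho},0,\dots,0).
\end{equation}

\item \textbf{Schatten norms.}\\
For $1\le q\le\infty$ let $C_{N,q}$ be the best constant in \eqref{eq:CN} for the Schatten $q$-norm. H\"older's inequality and \eqref{eq:HS} give $C_{N,q}\le N^{|1/2-1/q|}$. From \eqref{eq:profile}, with $A$ and $B$ interchanged if $q<2$, we get $C_{N,q}\ge\rho^{|1/2-1/q|}$ whenever $n\le N$. Together with \eqref{eq:size}, this shows that $C_{N,q}=N^{|1/2-1/q|-o(1)}$ for every $q$.

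\item \textbf{Origin of the ingredients.}\\
The Schur complement in Lemma \ref{lem:schur} is a relative of the formula for the characteristic polynomial of a rooted product of graphs \cite{GM}. It is also classical that transposing one tensor factor can turn a permutation matrix into a matrix of rank one. This is the reason why transposition has large completely bounded norm \cite{To}. Lemma \ref{lem:step} allows this effect to be repeated. Because it uses two variables, the rows and the columns of each factor $E_i$ are governed by different digits in base $m$. Each step thus gains a factor $m$ in rank at the cost of a factor $3m-1$ in dimension. For fixed $L$ one obtains the exponent $L/(2L+2)$.

\item \textbf{Limitations.}\\
The subpolynomial loss in \eqref{eq:main} comes from balancing the factor $3^L$ against the factor $2m$ spent in the last step. We do not know whether $C_N\ge c\sqrt N$ for an absolute constant $c>0$, nor the value of $C_N$ for any $N\ge5$.
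\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AGV} G.~Armentia, J.-M.~Gracia and F.~E.~Velasco, \emph{Identical pseudospectra of any geometric multiplicity}, Linear Algebra Appl. \textbf{436} (2012), 1683--1688.

\bibitem{Eh} B.~L.~Ehle, \emph{A-stable methods and Pad\'e approximations to the exponential}, SIAM J. Math. Anal. \textbf{4} (1973), 671--680.

\bibitem{FR} M.~Fortier Bourque and T.~Ransford, \emph{Super-identical pseudospectra}, J. Lond. Math. Soc. (2) \textbf{79} (2009), 511--528.

\bibitem{GM} C.~D.~Godsil and B.~D.~McKay, \emph{A new graph product and its spectrum}, Bull. Austral. Math. Soc. \textbf{18} (1978), 21--28.

\bibitem{GT} A.~Greenbaum and L.~N.~Trefethen, \emph{Do the pseudospectra of a matrix determine its behavior?}, Technical Report TR 93-1371, Cornell University, 1993.

\bibitem{HW} E.~Hairer and G.~Wanner, \emph{Solving Ordinary Differential Equations II}, 2nd ed., Springer, Berlin, 1996.

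\bibitem{Ra07} T.~Ransford, \emph{On pseudospectra and power growth}, SIAM J. Matrix Anal. Appl. \textbf{29} (2007), 699--711.

\bibitem{Ra10} T.~Ransford, \emph{Pseudospectra and matrix behaviour}, Banach Center Publ. \textbf{91} (2010), 327--338.

\bibitem{RW} T.~Ransford and N.~Walsh, \emph{A four-mean theorem and its application to pseudospectra}, arXiv:2109.14472.

\bibitem{To} J.~Tomiyama, \emph{On the transpose map of matrix algebras}, Proc. Amer. Math. Soc. \textbf{88} (1983), 635--638.

\bibitem{TE} L.~N.~Trefethen and M.~Embree, \emph{Spectra and Pseudospectra}, Princeton University Press, Princeton, 2005.

\end{thebibliography}
\end{document}
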